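\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Short intervals of taut foliations in knot complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Roberts deformed Gabai's slope zero foliation of a knot exterior so as to realize an interval of boundary slopes. We show that, for knots in homology spheres, there is no lower bound on the size of such an interval, even when the genus and the zero surgery are fixed. For each $n$ we construct a knot whose exterior has a taut foliation of slope zero, but for which every interval of slopes containing zero and realized transversely to one nonwandering flow lies in $[-1/n,1/n]$. Thus Roberts' uniform interval for fibered knots has no counterpart of the same kind for general knots in homology spheres.
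\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the exterior of a knot in an integer homology sphere, with meridian $\mu$ and longitude $\lambda$, and write $M(s)$ for the Dehn filling of slope $s$. A transversely oriented foliation of $M$ is \emph{taut} if a closed transversal passes through each interior point. We say it \emph{has slope $s$} if it meets $\partial M$ transversely in circles of slope $s$. Capping off these circles then gives a foliation of $M(s)$.

Gabai \cite{G} proved that the exterior of a nontrivial knot in $S^3$ has a taut foliation of slope $0$. Li and Roberts \cite{LR} deformed it to obtain every rational slope in some interval $(-a,b)$, and conjectured that all slopes in $(-1,1)$ occur. The model for the conjecture is Roberts' theorem \cite{R1,R2} on fibered hyperbolic knots, which needs no hypothesis on the ambient manifold. It says that, for a suitable meridian, deforming the fibration gives all rational slopes in $(-1,\infty)$ or all those in $(-\infty,1)$. In particular, at most two slopes at distance one from $\lambda$ are missed.

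It is natural to hope that a better sutured manifold hierarchy, or a better transverse flow, gives such a uniform statement without the fibration. We show that this is false. To cover all such choices at once, we use the following weak meaning of ``deformation''.

\begin{definition}\label{Djoint}
Two foliations $\F$ and $\F'$ of $M$ are \emph{jointly taut} if
\begin{enumerate}
\item every interior point of $M$ lies on a closed curve positively transverse to both, and
\item some vector field on the torus $\partial M$ is positively transverse to both.
\end{enumerate}
If they have distinct slopes, their boundary circles are defined, with their transverse orientations, by closed $1$-forms $\beta$ and $\beta'$ on $\partial M$. The \emph{span} of the pair is the closed arc of slopes annihilated by the classes $(1-t)[\beta]+t[\beta']$, $0\le t\le1$.
\end{definition}

Two foliations positively transverse to one nonwandering flow tangent to $\partial M$ are jointly taut, since almost closed orbits can be closed up. Likewise, a taut foliation is jointly taut with every foliation whose tangent planes are close enough to its own.

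\begin{theorem}\label{Tmain}
Let $k\subset S^3$ be either the figure-eight knot or a nontrivial knot whose zero surgery is atoroidal. For every $n\ge1$ there is a knot $k'$ in an integer homology sphere, with exterior $M$, such that:
\begin{enumerate}
\item $k'$ has the same genus and the same zero surgery as $k$, and $M$ has a taut foliation of slope $0$ with a minimal genus Seifert surface as a leaf;
\item all rational slopes near enough to $0$ are slopes of taut foliations transverse to one volume-preserving flow on $M$;
\item if the span of any jointly taut pair of foliations of $M$ contains $0$, then it is contained in $[-1/n,1/n]$.
\end{enumerate}
\end{theorem}

Part (3) is not an effect of a poor choice of meridian. It says that at least $2n-1$ consecutive slopes at distance one from $\lambda$ cannot be reached from slope $0$, whereas Roberts misses at most two.

Massoni and Zung \cite{MZ} study the set $\mathcal Z(\Phi)$ of real boundary slopes of all foliations positively transverse to a nonwandering flow $\Phi$; here the boundary leaves need not be closed. Their hypotheses on $\Phi$ are recalled in Theorem~\ref{TMZ}.

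\begin{corollary}\label{Cflow}
Let $M$ be as in Theorem~\ref{Tmain}. For every such flow $\Phi$ on $M$ with $0$ in the interior of $\mathcal Z(\Phi)$, we have $\mathcal Z(\Phi)\subset[-1/n,1/n]$.
\end{corollary}

\begin{proof}
By Theorem~\ref{TMZ}, $\mathcal Z(\Phi)$ is an interval, and every rational point of its interior is the slope of a foliation transverse to $\Phi$ with circles on the boundary. Apply Theorem~\ref{Tmain}(3) to such a foliation and one of slope $0$.
\end{proof}

We do not settle the conjecture of Li and Roberts. We have no examples in $S^3$, and Theorem~\ref{Tmain} allows the missing slopes to be realized by unrelated foliations. It does show that a proof of the conjecture, or of any uniform interval, cannot consist of such a deformation argument valid in all homology spheres. It must use more about $S^3$, or produce foliations that are not jointly taut with one of slope $0$.

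\begin{question}
For a nontrivial knot in $S^3$, is every rational $s\in(-1,1)$ the slope of a foliation which is jointly taut with one of slope $0$?
\end{question}

The closest earlier result is due to Baldwin and Etnyre \cite{BE}. They found open books with disconnected binding and arbitrarily large fractional Dehn twist coefficients whose contact structures are not deformations of taut foliations; see also \cite{KaR}. In our examples the boundary is connected, and the several binding components are replaced by several boundary circles of one noncompact leaf. The use of pairs of contact structures comes from Colin and Firmo \cite{CF} and Massoni \cite{M1,M2}, and their relation to boundary slopes is developed in \cite{M1,MZ}. Those papers use neighborhoods of a transverse knot to construct foliations, and we run the argument backwards. Bounding a contact framing by orienting neighboring strands oppositely is a familiar device, found for instance in work of Rudolph \cite{Ru} and of Ding and Geiges \cite{DG}.

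Here is an outline of the proof. A long span forces the core of the zero surgery to have Legendrian representatives with certain framings, in contact structures that stay tight in every finite cover. We take the core for $k$ and twist two of its strands around each other many times, along a leaf. The result is still transverse to a taut foliation. In a suitable finite cover the two strands belong to different components. One sublink does not see the twists and bounds framings from above in positive contact structures. A second sublink does see them and bounds framings from below in negative contact structures. The gap between the two bounds grows with the number of twists.

\section{Contact pairs}

All manifolds are oriented and all plane fields are transversely oriented. Foliations have smooth leaves and continuous tangent planes. A foliation meeting $\partial M$ in circles is a fibration near $\partial M$, and we take it to be smooth there. This costs only an arbitrarily small change of tangent planes; see \cite{KR2}.

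Given two plane fields, call a curve or a vector \emph{positive} if it is positively transverse to both. Positive vectors form open convex cones. Hence corners of positive paths can be rounded, and a positive loop through $x$ can be moved to pass through any point near $x$. By compactness we get the following.

\medskip
\noindent$(*)$\quad If every point of a compact set lies on a positive loop, the same is true after any sufficiently $C^0$-small change of the two plane fields.
\medskip

\begin{definition}[\cite{CF,M2}]
A \emph{taut pair} on a closed $3$-manifold $Y$ consists of a negative contact structure $\xi_-$ and a positive contact structure $\xi_+$ such that every point lies on a positive loop.
\end{definition}

A taut pair lifts to a taut pair in every finite cover. We will use the following results.

\begin{theorem}[\cite{ET,B,KR1}]\label{TET}
The tangent planes of a foliation of a closed $3$-manifold other than $S^2\times S^1$ can be $C^0$-approximated by positive and by negative contact structures.
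\end{theorem}

\begin{theorem}[\cite{CF,M1}; see {\cite[Section 3.3]{M2}}]\label{Tfill}
If $(\xi_-,\xi_+)$ is a taut pair on $Y$, then $Y\times[-1,1]$ has a symplectic form making it a weak filling of $(Y,\xi_+)\sqcup(-Y,\xi_-)$. In particular $\xi_+$ and $\xi_-$ are tight.
\end{theorem}

\begin{theorem}[Theorems D and E in \cite{MZ}]\label{TMZ}
Let $M$ have torus boundary and not be a solid torus. Let $\Phi$ be a smooth nonsingular nonwandering flow tangent to $\partial M$, whose orbits on $\partial M$ form a foliation of rational slope without Reeb annuli. Then $\mathcal Z(\Phi)$ is an interval. A rational slope is realized by a foliation positively transverse to $\Phi$ with circles on the boundary if and only if it is interior to $\mathcal Z(\Phi)$, or $\Phi$ is a suspension flow of a fibration with planar fibers of that slope.
\end{theorem}

Let $W$ be an oriented $4$-manifold, and let $F\subset W$ be an oriented surface bounded by a framed link in $\partial W$. Write $F\cdot F$ for the normal Euler number of $F$ relative to the framing. Legendrian links always carry the contact framing. If $F$ is a pushed-in Seifert surface of a Legendrian link, then $F\cdot F$ is the Thurston--Bennequin invariant. For a connected Seifert surface in a tight contact manifold, Eliashberg's inequality \cite{E1} gives
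\begin{equation}\label{benn}
F\cdot F\le-\chi(F).
\end{equation}
We also need a version for links that are not null-homologous.

\begin{lemma}\label{Lfill}
Let $(\xi_-,\xi_+)$ be a taut pair on $Y$. There is a compact $4$-manifold $W$ with $\partial W=Y$ such that $H_1(Y)\to H_1(W)$ is zero, and
\[F\cdot F\le 2-\chi(F)\]
for every connected oriented surface $F\subset W$ bounded by a Legendrian link in $(Y,\xi_+)$.
\end{lemma}

\begin{proof}
Attaching a symplectic $2$-handle along a Legendrian knot, with framing one less than the contact framing, takes weak fillings to weak fillings \cite{EH}. Also, any boundary component of a weak filling can be capped off symplectically \cite{E2,Et}.

Start with the filling of Theorem~\ref{Tfill}. On the component $(-Y,\xi_-)$, attach handles along a Legendrian link generating $H_1(Y)$. Attach two more along knots with $tb=3$ in disjoint Darboux balls. Cap off this component to get $W$. Then $H_1(Y)$ dies in $W$, and $b_2^+(W)\ge2$.

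Let $F$ have genus $g$ and $\ell$ boundary components. Attach handles along $\partial F$ and cap off. We get a closed symplectic manifold with $b_2^+\ge2$ containing a closed surface of genus $g$ and square $F\cdot F-\ell$. By Taubes' nonvanishing theorem \cite{T} and the adjunction inequality \cite{KM}, this square is at most $\max(0,2g-2)$. So $F\cdot F\le\ell+2g=2-\chi(F)$.
\end{proof}

\section{Boundary slopes and Legendrian framings}

In this section $M$ is the exterior of a knot in a homology sphere, and $Y=M(0)$ is assumed to be irreducible. Let $K\subset Y$ be the core of the filling. The framings of $K$ are the slopes $\mu+j\lambda$, $j\in\Z$.

\begin{definition}
A framing of a knot $K\subset Y$ is \emph{positively realized} if there is a taut pair $(\xi_-,\xi_+)$ on $Y$ such that $K$, with this framing, is isotopic to a Legendrian knot of $\xi_+$ with its contact framing. We define \emph{negatively realized} in the same way, using $\xi_-$.
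\end{definition}

\begin{proposition}\label{Pleg}
Suppose the span of a jointly taut pair of foliations of $M$ contains $0$. Then every framing of $K$ in the interior of the span is positively or negatively realized.
\end{proposition}

We first make both foliations linear near the boundary.

\begin{lemma}\label{Llinear}
Let $\F$ and $\F'$ be jointly taut foliations, each meeting $\partial M$ in circles. After extending them over a collar, we can write $M=M_0\cup(T^2\times[1,3])$, with $\partial M=T^2\times\{1\}$ and $\partial M_0=T^2\times\{3\}$, so that:
\begin{enumerate}
\item every point of $M_0$ lies on a positive loop disjoint from $T^2\times[1,2]$;
\item there is a positive vector field on $T^2\times[1,3]$ tangent to the tori $T^2\times\{r\}$;
\item on $T^2\times[1,2]$, each foliation is the kernel of a constant $1$-form on $T^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_0$ be the complement of a thin open collar in the original manifold. The vector field $Z$ of Definition~\ref{Djoint} extends over this collar as in (2). It remains to construct the added collar.

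Scale $\beta$ and $\beta'$ to have integral periods. Their sum is positive on $Z$, so there are coordinates $(x,y)\in\R^2/\Z^2$ in which it is a positive multiple of $dy$. Rescale $Z$ to have the form $\partial_y+v\,\partial_x$.

For a function $w$ on $T^2$, let $\tau(w)$ be the translation number of the return map of $Z_w=\partial_y+w\,\partial_x$. The class of $p\,dx+q\,dy$ contains a closed form positive on $Z_w$ exactly when $p\,\tau(w)+q>0$. Indeed, the average of any representative over a long interval of the flow is cohomologous to it, and its value on $Z_w$ tends uniformly to $p\,\tau(w)+q$. Let $J$ be the open interval of values of $\tau$ for which this inequality holds for both $[\beta]$ and $[\beta']$. Then $\tau(v)\in J$.

The function $\tau((1-t)v+\kappa)$ is continuous in $(t,\kappa)$. As a function of the constant $\kappa$, it is nondecreasing and onto $\R$. So for each $t\in[0,1]$, the $\kappa$ for which it lies in $J$ form a nonempty interval. A partition of unity gives a smooth $\kappa(t)$, with $\kappa(0)=0$, such that $w_t=(1-t)v+\kappa(t)$ has $\tau(w_t)\in J$ for all $t$.

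The closed forms in a given class that are positive on a given vector field form a convex set. Hence there are smooth families $\beta_t\in[\beta]$ and $\beta'_t\in[\beta']$ positive on $Z_{w_t}$. We may take them to continue the given forms on the old collar, and, since $w_1$ is constant, to be constant forms for $t$ near $1$. Write $\beta_t=\beta_1+df_t$ with $f_t=0$ for $t$ near $1$, and regard $f$ as a function on $T^2\times[0,1]$. The closed form $\beta_1+df$ extends $\F$. Extend $\F'$ in the same way, and finish with a product collar.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pleg}]
Apply Lemma~\ref{Llinear}. The union of $T^2\times[1,3]$ and the filling torus is a solid torus $V=\{r\le3\}$ with core $K$. Choose positively oriented cylindrical coordinates $(r,\vartheta,z)$ on $V$, with $(\vartheta,z)$ linear on $T^2$. Put
\[\alpha_\psi=\cos\psi\,dz+\sin\psi\,d\vartheta .\]
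For any function $\psi$ we have $\alpha_\psi\wedge d\alpha_\psi=\psi_r\,dr\wedge d\vartheta\wedge dz$.

Since the span contains $0$, we can choose the direction of $z$, and name the two foliations $\F_\pm$, so that $\F_\pm=\ker\alpha_{\psi_\pm}$ on $T^2\times[1,2]$ for constants
\[\psi_-\le0\le\psi_+,\qquad \psi_+-\psi_-<\pi .\]
The given framing is the slope of $\ker\alpha_{\psi_*}$ for some nonzero $\psi_*\in(\psi_-,\psi_+)$.

We construct a positive contact structure $\xi_+$ on $Y$. If $\psi_+=0$, then $\F_+$ extends over $Y$ by meridian disks, and we let $\xi_+$ be a close positive approximation given by Theorem~\ref{TET}.

Suppose $\psi_+>0$. Then $\F_+$ extends over the filling of $M$ along its own slope, which has finite first homology. Apply Theorem~\ref{TET} there and restrict to $M$. We get a positive contact structure close to $\F_+$. Near $r=1$ it has a Legendrian vector field $R$ with $dr(R)=1$. Straighten $R$ to $\partial_r$ near $r=1$, by an isotopy supported in a very thin collar which preserves each torus and is $C^1$-small on each torus. Near $r=1$ the contact structure is now $\ker\alpha_\Psi$, where $\Psi(r,\vartheta,z)$ is close to $\psi_+$ and $\Psi_r>0$.

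Fix $\psi_1$ with $\max(0,\psi_*)<\psi_1<\psi_+$. We may assume that $\Psi>\psi_1$ on $r=1$. Extend $\Psi$ over $0<r\le1$ with $\Psi_r>0$, so that $\Psi=r^2$ near the core and $\Psi$ depends only on $r$ wherever $\Psi\le\psi_1$. This defines $\xi_+$ on $Y$. Construct a negative contact structure $\xi_-$ from $\F_-$ in the same way, with the signs reversed.

We claim that $(\xi_-,\xi_+)$ is a taut pair if the approximations are close enough. By $(*)$ and Lemma~\ref{Llinear}(1), every point of $M_0$ lies on a positive loop. Lying on a common positive loop is an equivalence relation with open classes, so any two points of $M_0$ are joined by a positive path.

Next, $V$ carries a positive vector field $Z$ tangent to the core and to the concentric tori. On $r\le2$ take $\cos\bar\psi\,\partial_z+\sin\bar\psi\,\partial_\vartheta$, where $\bar\psi=(\psi_++\psi_-)/2$. It is positive because $\alpha_\psi$ takes the value $\cos(\psi-\bar\psi)$ on it. Near $r=2$, patch it to the field of Lemma~\ref{Llinear}(2).

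The core is a positive loop. Let $x$ be any other point of $V$. For small $\varepsilon>0$, the forward orbit of $x$ under $Z+\varepsilon\partial_r$ is a positive path from $x$ to $M_0$, and its backward orbit under $Z-\varepsilon\partial_r$ gives a positive path from $M_0$ to $x$. So $x$ lies on a positive loop, which proves the claim.

According to the sign of $\psi_*$, one of $\xi_\pm$ equals $\ker\alpha_{\psi_*}$ along some concentric torus. A leaf of the characteristic foliation of this torus is a Legendrian knot isotopic to $K$. Its contact framing is the framing given by the torus, which is the given framing of $K$.
\end{proof}

\section{The construction}

\subsection{Modifying Gabai's foliation}
Let $k$ be as in Theorem~\ref{Tmain}, let $Y$ be its zero surgery, and let $K_0\subset Y$ be the core of the surgery. By \cite[Theorem 3.1 and Corollaries 8.2, 8.3]{G}, $Y$ is irreducible and has a taut foliation transverse to $K_0$. This foliation has a closed leaf $\Sigma$ which meets $K_0$ once and whose genus is that of $k$. For the figure-eight knot, $Y$ is the torus bundle with monodromy
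\[A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\]
the knot $K_0$ is the zero section, and we use the fibration.

Thicken $\Sigma$ to a product $\Sigma\times[0,1]$ of leaves, meeting $K_0$ in $\{x_0\}\times[0,1]$. Choose a nonseparating simple closed curve $\gamma\subset\Sigma$ through $x_0$, and a closed $1$-form $\theta$ on $\Sigma$ with $\int_\gamma\theta=1$. Replace the product foliation by
\[\ker\,(dt-\rho(t)\,\theta),\]
where $\rho$ vanishes near $0$ and $1$ and equals a small constant $\delta>0$ on $[1/4,3/4]$. Call the resulting foliation of $Y$ by the name $\mathcal G$. It is transverse to $K_0$ and to the vertical arcs of the product, so it is still taut. It has $\Sigma=\Sigma\times\{0\}$ as a leaf.

The curve $\gamma$ lifts to an embedded arc in a leaf of $\mathcal G$, running from $(x_0,\frac12)$ to $(x_0,\frac12+\delta)$. This arc meets $K_0$ only at its ends. A thin neighborhood of it is a ball $B=D^2\times I$, disjoint from $\Sigma$, which $\mathcal G$ foliates by horizontal disks and which $K_0$ meets in two upward vertical strands.

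\subsection{Step 1: Adding twists}
Let $K_N$ be obtained from $K_0$ by replacing the two strands in $B$ with the braid of $N$ right-handed full twists. Then $K_N$ is transverse to $\mathcal G$ and meets $\Sigma$ once.

Fix a framing of $K_0$ given in $B$ by a constant horizontal vector field. Frame $K_N$ by the same vector field in $B$ and by the same framing outside $B$. The \emph{framing $f$} of $K_N$, for $f\in\Z$, is obtained from this one by adding $f$ right-handed twists outside $B$.

Let $p\colon Y'\to Y$ be a finite cover, and let $L_0$ be a nonempty union of components of $p^{-1}(K_0)$, oriented arbitrarily. Call $L_0$ \emph{good} if, in each lift of $B$ whose two strands both belong to $L_0$, these strands are oppositely oriented. Let $\nu(L_0)$ be the number of such lifts, and let $d(L_0)$ be the number of sheets of $L_0\to K_0$. Write $L_N$ for the corresponding oriented sublink of $p^{-1}(K_N)$, and give it the lift of the framing $f$.

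\begin{lemma}\label{Lsurface}
Let $L_0$ be good, with $\nu=\nu(L_0)$ and $d=d(L_0)$. Let $W$ be a connected oriented $4$-manifold which has $Y'$ as an oriented boundary component and in which $L_0$ is null-homologous. Then $L_N$ bounds a connected oriented surface $F_N\subset W$ such that $\chi(F_N)$ does not depend on $N$ and
\[F_N\cdot F_N=d\,f-2\nu N+c,\]
where $c$ depends on neither $N$ nor $f$. If $L_0$ is null-homologous in $Y'$, then $F_N$ can be taken to be a Seifert surface in $Y'$.
\end{lemma}

\begin{proof}
Choose an oriented link $L'$ homologous to $L_0$ in $Y'$ and disjoint from $L_0\cup p^{-1}(B)$. Take $L'=\emptyset$ if $L_0$ is null-homologous in $Y'$. Let $F$ be a connected Seifert surface for $L_0\cup -L'$.

In each of the $\nu$ balls containing two strands of $L_0$, choose a horizontal circle $c_i$ around both strands. As $L_0$ is good, $c_i$ has algebraic intersection number zero with $F$. After adding tubes along the $c_i$, we may assume that $F$ misses them.

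Twisting $N$ times along the disks bounded by the $c_i$ is a diffeomorphism of $Y'\setminus\bigcup c_i$. It carries $F$ to a surface of the same topological type, and it preserves the difference between any framing of $\partial F$ and the surface framing. It inserts the required braids in these $\nu$ balls. It also adds $N$ right-handed twists to the framing of each of the $2\nu$ strands, compared with the constant horizontal framing. So, summed over the twisted link, the framing $f$ exceeds the surface framing by $d\,f-2\nu N$ plus a constant.

In a lift of $B$ containing only one strand of $L_N$, that strand can be straightened rel endpoints through arcs transverse to the horizontal disks. This isotopy preserves the constant horizontal framing. Hence the twisted link above, with framing $f$, is isotopic to the framed link $L_N$ in the complement of $L'$. Finally, if $L'\ne\emptyset$, push the surface into a collar of $Y'$, with $L'$ on the inner boundary of the collar, and cap off $L'$ with a fixed surface in the rest of $W$. This changes $\chi$ and the normal Euler number by constants.
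\end{proof}

\subsection{Step 2: Separating the strands}

\begin{lemma}\label{Lcover}
There is a finite cover $Y'\to Y$ with good links $L^+_0$ and $L^-_0$ such that $\nu(L_0^+)=0$ and $\nu(L_0^-)\ge1$. If $k$ is the figure-eight knot, both can be chosen null-homologous in $Y'$.
\end{lemma}

\begin{proof}
Let $\kappa,h\in\pi_1(Y)$ be the classes of $K_0$ and $\gamma$. Since $\Sigma$ is a leaf of a taut foliation, it is incompressible, and so $h\ne1$. By residual finiteness \cite{H}, $h$ survives in a finite quotient $Q_0$. Let $m$ be the order of $\kappa$ in $Q_0$. Let $Q$ be the image of $\pi_1(Y)$ in $Q_0\times\Z/m$, where the second coordinate is the intersection number with $\Sigma$. If $h=\kappa^j$ in $Q$, then $m$ divides $j$, and so $h=1$ in $Q_0$. Thus $h\notin\langle\kappa\rangle$ in $Q$.

In the regular cover with group $Q$, the components of $p^{-1}(K_0)$ correspond to the cosets $g\langle\kappa\rangle$. The two strands of a lift of $B$ lie in components $g\langle\kappa\rangle$ and $gh\langle\kappa\rangle$, which are distinct. Let $L_0^+$ be any one component. Let $L_0^-$ consist of the two components meeting one lift of $B$, one with the orientation lifted from $K_0$ and one with the opposite orientation. These links are as required.

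For the figure-eight knot we choose a specific cover. Since
\[A^5=\begin{pmatrix}89&55\\55&34\end{pmatrix}\equiv I\pmod{11},\]
the map $A^5$ of $\R^2/11\Z^2$ fixes every integer point. Let $Y'$ be its mapping torus. The components of $p^{-1}(K_0)$ are the sections $J_v$, $v\in(\Z/11)^2$. Let $e\in\Z^2$ be the class of $\gamma$, and put
\[E=\{0\}\cup\{\pm A^je:0\le j\le4\}\subset(\Z/11)^2 .\]
The strands of any lift of $B$ lie in components $J_v$ and $J_{v'}$ with $v-v'\in E\setminus\{0\}$. Moreover, some lift joins $J_0$ to $J_e$.

Given $u\ne0$, choose $w$ so that none of $w$, $w+u$, $w-u$ lies in $E$. This excludes at most $33$ of the $121$ values of $w$. Consider the four-component link
\[L(u)=J_0\cup -J_u\cup -J_w\cup J_{u+w}.\]
Its two equally oriented pairs of components have differences $w\pm u$, so $L(u)$ is good. For $v\in\Z^2$, suspending a path from $0$ to $v$ shows that $[J_v]-[J_0]$ is, up to a fixed sign, the class of the loop $(A^5-I)v\in11\Z^2$ in the fiber. This is additive in $v$, so $L(u)$ is null-homologous. Take $L_0^+=L(u)$ with $u\notin E$, and take $L_0^-=L(e)$.
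\end{proof}

\begin{proposition}\label{Pgap}
There is a constant $C>0$, independent of $N\geq 0$, such that every positively realized framing $f$ of $K_N$ satisfies $f\le C$, and every negatively realized framing satisfies $f\ge N/C-C$.
\end{proposition}

\begin{proof}
Fix the cover and the links of Lemma~\ref{Lcover}, and put $d_\pm=d(L_0^\pm)$ and $\nu=\nu(L_0^-)$. If $K_N$ is made Legendrian with framing $f$ in one member of a taut pair, then $L_N^+$ and $L_N^-$ are Legendrian, with the lifted framing, in that member of the lifted taut pair.

Suppose first that $k$ is the figure-eight knot. Use the Seifert surfaces of Lemma~\ref{Lsurface}. The lifted contact structures are tight by Theorem~\ref{Tfill}. If $f$ is positively realized, then \eqref{benn} applied to $L_N^+$ gives
\begin{equation}\label{up}
d_+f\le C' .
\end{equation}
If $f$ is negatively realized, apply \eqref{benn} to $L_N^-$ in $-Y'$. Reversing the orientation changes the sign of $F_N\cdot F_N$, so
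\begin{equation}\label{down}
2\nu N-d_-f\le C' .
\end{equation}
Here $C'$ depends only on $L_0^\pm$.

Now suppose that $Y$ is atoroidal. By Colin, Giroux and Honda \cite{CGH}, it has only finitely many isotopy classes of tight contact structures of each sign. For each class that occurs in a taut pair, fix one such pair, lift it to $Y'$, and apply Lemma~\ref{Lfill}. For a negative class, reverse the orientation of $Y'$ first. We obtain finitely many $4$-manifolds, in each of which both links $L_0^\pm$ are null-homologous. In each of them, Lemmas~\ref{Lfill} and~\ref{Lsurface} give \eqref{up} or \eqref{down}, according to the sign, with a constant independent of $N$ and $f$. Let $C'$ be the largest of these constants.

In both cases the proposition follows from \eqref{up} and \eqref{down}, since $\nu\ge1$.
\end{proof}

\subsection{The boundary slopes}
We now prove Theorem~\ref{Tmain}. Choose $N$ so large that the open interval $(C,\,N/C-C)$ contains $2n+1$ consecutive integers. Let $M$ be the exterior of $K_N$ in $Y$. Let $\lambda$ be the meridian of $K_N$, and let $\mu$ be the framing given by the middle one of these integers.

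The curve $\lambda$ bounds the surface $S=\Sigma\cap M$, so $H_1(M)\cong H_1(Y)\cong\Z$. Since $\mu$ meets $S$ once, it generates this group. Filling $M$ along $\mu$ therefore gives an integer homology sphere. Let $k'$ be the core of this filling. Its longitude is $\lambda$ and its zero surgery is $Y$.

Closed transversals to $\mathcal G$ can be pushed off $K_N$. So $\mathcal G$ restricts to a taut foliation of $M$ of slope $0$, with $S$ as a leaf. Any Seifert surface of $k'$ caps off to a surface homologous to the leaf $\Sigma$, and compact leaves of taut foliations minimize the Thurston norm \cite{Th}. As $Y$ has no nonseparating sphere, $S$ has minimal genus. This proves (1).

For (2), add up finitely many divergence-free vector fields supported near closed transversals to $\mathcal G$. Take one of them to be periodic near $K_N$, and take the supports of the others to miss $K_N$. We obtain a volume-preserving flow positively transverse to $\mathcal G$. Realize $M$ as the complement of a small invariant neighborhood of $K_N$, and let $\Phi$ be the restricted flow. Since $Y$ has no nonseparating sphere, $M$ has no fibration with planar fibers of slope $0$. By Theorem~\ref{TMZ}, $0$ is interior to $\mathcal Z(\Phi)$, and every nearby rational slope is realized by a foliation transverse to $\Phi$ with circles on the boundary.

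Finally, suppose that the span of a jointly taut pair contains $0$ and is not contained in $[-1/n,1/n]$. Being an arc, it has one of the slopes $\pm1/n$ in its interior. These are the framings $\mu\pm n\lambda$ of $K_N$. By Proposition~\ref{Pleg}, one of them is positively or negatively realized. But both lie in $(C,\,N/C-C)$, contrary to Proposition~\ref{Pgap}. This proves (3) and completes the proof of Theorem~\ref{Tmain}. \qed

\end{document}
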